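\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\wt}{\widetilde}

\title[Stable equivalences and deformations]{The Auslander-Reiten conjecture for tensor products with truncated polynomial rings and for embedded deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
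We prove the Auslander-Reiten conjecture on stable equivalences for the tensor product of an arbitrary finite dimensional algebra with $K[x]/(x^m)$, $m\geq 2$, in any characteristic. For self-injective algebras of this form, stable equivalence of Morita type turns out to be the same as derived equivalence. We also prove the conjecture for symmetric algebras with an embedded deformation, under a restriction in small characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Passing to the stable category discards the projective modules, and with them the obvious way to count the simple modules. Auslander and Reiten conjectured that the number of non-projective simple modules can nevertheless be read from the stable category \cite{ARS}. (This is unrelated to their conjecture on self-extensions.) Mart\'inez-Villa reduced the problem to self-injective algebras \cite{MV90}. It is open even for the stable equivalences of Morita type introduced by Brou\'e \cite{Broue}. Derived equivalent self-injective algebras are stably equivalent of Morita type \cite{Rick91}, but the converse fails, for instance for the principal $2$-block of $Sz(8)$.

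Zhou and Zimmermann \cite{ZZ} treated Erdmann's algebras of dihedral, semi-dihedral and quaternion type. They proved the conjecture for stable equivalences of Morita type between these algebras, and found that the resulting classification largely agrees with the derived one. The conjecture is also known for $p$-groups \cite{Linck}, special biserial algebras \cite{Pog,AZ}, centraliser matrix algebras \cite{LX} and quadratic monomial algebras \cite{CX}. For Frobenius-finite algebras, Hu and Xi lift stable equivalences of Morita type to derived equivalences \cite{HX}. In all these results the algebra, or its self-injective part, has a very restricted structure.

A related question of Rickard \cite{Rick98} asks whether stable equivalences of Morita type are compatible with tensor products. Liu, Zhou and Zimmermann \cite{LZZ} showed that they are not. Bouc and Zimmermann \cite{BZ} gave counterexamples in which one factor is a block and the other is $K[x]/(x^p)$.

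Let $K$ be algebraically closed and let $R=K[x]/(x^m)$ with $m\geq2$. We show that $A\otimes R$ satisfies the conjecture for \emph{every} finite dimensional algebra $A$ and for arbitrary stable equivalences. If $A$ is self-injective without simple direct factor, we determine the self-injective algebras stably equivalent of Morita type to $A\otimes R$. Up to simple factors and Morita equivalence, they are the algebras $B_0\otimes R$ with $B_0$ derived equivalent to $A$. For the factor $R$ this settles Rickard's question: two such tensor products are stably equivalent of Morita type exactly when their first factors are derived equivalent.

We then leave tensor products and gradings behind. Let $\Lambda$ be any symmetric $K[[t]]$-order. We prove the conjecture for $\Lambda/t\Lambda$ if $t$ is a proper power of a central element. In characteristic zero it suffices that $t$ lies in the square of the radical of the centre. In commutative algebra this is called an embedded deformation \cite{Avr}. Nothing is assumed about the generic fibre or the global dimension of $\Lambda$. The conjecture in full generality remains open.

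Both proofs carry a deformation across the stable equivalence. The first also uses Rouquier's transfer of gradings \cite{Rou}. The second is modelled on A'Campo's theorem \cite{AC} that the monodromy of a function in the square of the maximal ideal has Lefschetz number zero.

The paper is organised as follows. Section~\ref{bimodules} replaces an arbitrary stable equivalence by one of Morita type. Section~\ref{deformations} lifts it along a deformation and derives a fixed point formula. Section~\ref{tensor} deals with tensor products. Section~\ref{thin} counts lattices over certain symmetric orders, and Section~\ref{embedded} uses this count for embedded deformations. The results are collected in Theorem~\ref{main} of Section~\ref{statement}.

\section{Stable equivalences and bimodules}\label{bimodules}

The field $K$ is algebraically closed, modules are finitely generated left modules, and $\ell(A)$ is the number of simple $A$-modules. A finite dimensional $K$-algebra \emph{satisfies the Auslander-Reiten conjecture} if every finite dimensional $K$-algebra stably equivalent to it has the same number of non-projective simple modules.

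Let $A$ and $B$ be self-injective without simple direct factors. We call an $A$-$B$-bimodule $M$ an \emph{equivalence bimodule} if it is projective on either side and $M\otimes_B-$ is an equivalence of stable categories. Put
$$N=\Hom_A(M,A),\qquad E=N\otimes_AM=\End_A(M)^{op}.$$
The following lemma goes back to Rickard \cite{Rick98}. It says that equivalence bimodules are the same as stable equivalences of Morita type.

\begin{Lem}\label{normal}
The bimodule $N$ is projective on either side. The natural map $B\to E$ is split injective and the evaluation $M\otimes_BN\to A$ is split surjective. The cokernel $Q$ of the first and the kernel $P$ of the second are projective bimodules.
\end{Lem}

\begin{proof}
The functor $N\otimes_A-$ is right adjoint to an exact functor, so it preserves injectives. Hence $N$ is projective on either side, and the adjunction passes to the stable categories, where unit and counit are invertible. No simple module is projective. So on a simple module the unit is split injective with projective cokernel, and the counit is split surjective with projective kernel.

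As $E$ and $M\otimes_BN$ are projective right modules, both maps in the statement split as maps of right modules. Thus $P$ and $Q$ are projective on the right, and their tensor products with simple modules are projective. Therefore $\operatorname{Tor}_1$ with every simple bimodule vanishes, and $P$ and $Q$ are projective bimodules. They are then injective as well.
\end{proof}

The non-simple blocks of a self-injective algebra correspond to the indecomposable direct factors of its triangulated stable category. Indeed, the simple modules generate this category, and $\Ext^1$ is computed in it. A stable equivalence of Morita type therefore matches the non-simple blocks, and we may treat one block at a time.

The next proof is an explicit form of Laudal's hull of a family of modules \cite{Lau}. Rickard and Rouquier \cite{RR} studied the reconstruction of an algebra from the images of its simple modules.

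\begin{Prop}\label{realise}
Let $A$ be self-injective without simple direct factor. Let $C$ be stably equivalent to $A$, with $r$ non-projective simple modules. Then there are a self-injective algebra $B$ without simple direct factor, with $\ell(B)=r$, and an equivalence $A$-$B$-bimodule.
\end{Prop}

\begin{proof}
Let $T_1,\dots,T_r$ be the images of the non-projective simple $C$-modules. By Koenig and Liu \cite[Lemma 2.3, Corollary 2.8, Theorem 3.2]{KL} we have $\dim\sHom_A(T_i,T_j)=\delta_{ij}$, and every $A$-module is stably isomorphic to one filtered by the $T_j$.

In $C_{ij}=\Hom_K(A,\Hom_K(T_j,T_i))$ choose a complement $H_{ij}$ of the inner derivations. A family $X=(X_j)$ of finite dimensional spaces together with an element $\alpha_X\in\bigoplus H_{ij}\otimes\Hom_K(X_j,X_i)$ is a representation of a quiver. Put $GX=\bigoplus T_j\otimes X_j$, and let $\rho_0:A\to\End_K(GX)$ be the action on the factors $T_j$.

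Let $\mathcal H$ consist of the nilpotent representations for which $\rho_0+\alpha_X$ is an $A$-module structure on $GX$. This class is closed under direct sums, subobjects and quotients. So $\mathcal H$ is a length category with simple objects $S_1,\dots,S_r$, the functor $G$ is exact, and $GS_j=T_j$. We claim that for all $X,Y\in\mathcal H$
\begin{enumerate}
\item[(a)] $\Hom_{\mathcal H}(X,Y)\to\sHom_A(GX,GY)$ is surjective;
\item[(b)] $\Ext^1_{\mathcal H}(X,Y)\to\Ext^1_A(GX,GY)$ is bijective.
\end{enumerate}
For simple objects this holds by construction. Statement (a) and the injectivity in (b) follow together by induction on the lengths, from the long exact sequences and the four lemma.

For the surjectivity in (b), put
$$\mathcal C=\bigoplus C_{ij}\otimes\Hom_K(X_j,Y_i),\qquad \mathcal C'=\bigoplus H_{ij}\otimes\Hom_K(X_j,Y_i).$$
Extensions of $GX$ by $GY$ are given by the derivations in $\mathcal C$, and those in $\mathcal C'$ come from $\mathcal H$. Let $\delta:\Hom_K(GX,GY)\to\mathcal C$ produce the inner derivations, and let $\delta_0$ be the same map for $\alpha_X=0=\alpha_Y$. Then $\operatorname{im}\delta_0+\mathcal C'=\mathcal C$. The difference $\delta-\delta_0$ lowers the finite filtration induced by composition series of $X$ and $Y$. Hence $\operatorname{im}\delta+\mathcal C'=\mathcal C$, which proves (b).

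By (b), every $A$-module is stably isomorphic to some $GX$. Choose $X$ with $GX\simeq\Omega T_j$ stably. The projective cover of $T_j$ then gives an extension $0\to X\to P_j\to S_j\to0$ with $GP_j$ projective. By (b) again, $P_j$ is projective and injective in $\mathcal H$.

Thus $\mathcal H$ is the module category of a self-injective algebra $B$ with $\ell(B)=r$. No $S_j$ is projective, and $G=M\otimes_B-$ with $M$ projective on either side. On stable categories $G$ is dense and full. It is faithful by (b), since $\sHom_B(X,Y)=\Ext^1_B(X,\Omega Y)$.
\end{proof}

\section{Deformations}\label{deformations}

Let $\cO=K[[s_1,\dots,s_c]]$, with maximal ideal $\m$. A \emph{deformation} of $A$ is an $\cO$-algebra $\Lambda$, free of finite rank, with $\Lambda/\m\Lambda=A$. It is \emph{symmetric} if $\Lambda\simeq\Hom_\cO(\Lambda,\cO)$ as bimodules. All bimodules are $\cO$-central. We use the standard facts that an $\cO$-free module with projective reduction is projective, and that central idempotents of $A$ lift to central idempotents of $\Lambda$.

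\begin{Prop}\label{lift}
Let $M$ be an equivalence $A$-$B$-bimodule and let $\Lambda$ be a deformation of $A$. There are a deformation $\Gamma$ of $B$ and a $\Lambda$-$\Gamma$-bimodule $\wt M$ lifting $M$ with the following properties. The bimodules $\wt M$ and $\wt N=\Hom_\Lambda(\wt M,\Lambda)$ are projective on either side, and
$$\wt E:=\End_\Lambda(\wt M)^{op}=\wt N\otimes_\Lambda\wt M=\Gamma\oplus\wt Q,\qquad \wt M\otimes_\Gamma\wt N\simeq\Lambda\oplus\wt P$$
with projective bimodules $\wt P$ and $\wt Q$. If $\Lambda$ is symmetric, so is $\Gamma$.

The same holds for graded algebras and bimodules over $\cO=K[t]$ with $\deg t>0$.
\end{Prop}

\begin{proof}
Lift $M$ to a projective $\Lambda$-module $\wt M$, so that $\wt E$ is a deformation of $E$. Suppose that $B$ has been lifted to a subalgebra of $\wt E/\m^n\wt E$ which is an $\cO$-direct summand. Lift it further to a direct summand $U$ of $\wt E/\m^{n+1}\wt E$ containing $1$.

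The product of two elements of $U$, taken modulo $U$, defines a Hochschild $2$-cocycle of $B$ with values in $Q\otimes\m^n/\m^{n+1}$. This bimodule is injective, so the cocycle is the coboundary of a normalised cochain $h$. Then $\{u-h(u)\mid u\in U\}$ is a subalgebra. In the limit we obtain $\Gamma\subseteq\wt E$.

The bimodule $\wt E/\Gamma$ and the kernel $\wt P$ of the surjection $\wt M\otimes_\Gamma\wt N\to\Lambda$ are $\cO$-free with projective reductions. Hence they are projective, and so are $\wt M$ and $\wt N$ on either side. The surjection splits, because $\Ext^1_{A\otimes A^{op}}(A,P)=0$ forces the corresponding group for $\Lambda$ and $\wt P$ to vanish.

If $\Lambda$ is symmetric, then so is $\wt E$. Restrict its form to $\Gamma$. Modulo $\m$ the form gives the composite $B\to E\simeq E^*\to B^*$ of stable isomorphisms of bimodules. This is an isomorphism, as $B$ and $B^*$ have no projective bimodule summand.

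In the graded case make all choices homogeneous. The construction then converges in each degree.
\end{proof}

Let $F$ be the field of fractions of $\cO$ and $\bar F$ its algebraic closure. The group $\mathcal G=\operatorname{Aut}(\bar F/F)$ permutes the sets $\Sigma$ and $\Sigma'$ of simple modules of $\Lambda_{\bar F}$ and $\Gamma_{\bar F}$.

\begin{Prop}\label{trace}
For every $\sigma\in\mathcal G$ we have $|\Sigma'^{\,\sigma}|-|\Sigma^\sigma|=\ell(B)-\ell(A)$.
\end{Prop}

\begin{proof}
The bimodules $\wt M$ and $\wt N$ induce maps $\Phi$ and $\Psi$ between the Grothendieck groups of $\Gamma_{\bar F}$ and $\Lambda_{\bar F}$, and these maps commute with $\sigma$. The bimodule $\wt P$ is a sum of bimodules $\Lambda e\otimes_\cO e'\Lambda$ with idempotents $e,e'$. Such a summand acts by $[X]\mapsto\dim(e'X)[\Lambda_{\bar F}e]$. The composite of this map with $\sigma$ has trace $\dim_Ke'Ae$.

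Hence $\operatorname{tr}(\sigma\Phi\Psi)=|\Sigma^\sigma|+a$ and $\operatorname{tr}(\sigma\Psi\Phi)=|\Sigma'^{\,\sigma}|+b$, where $a$ and $b$ depend only on $P$ and $Q$. The two traces are equal. The same computation over the residue field gives $\ell(A)+a=\ell(B)+b$.
\end{proof}

\section{Tensor products with a truncated polynomial ring}\label{tensor}

Let $R=K[x]/(x^m)$ with $m\geq2$, and let $A$ be indecomposable, self-injective and not simple. Let $M$ be an equivalence bimodule between $A\otimes R$ and a basic algebra $B$. Then $B$ is indecomposable. After removing projective summands, $M$ is an indecomposable bimodule \cite[Theorem 2.1]{Linck}.

\subsection{Gradings}

The first lemma is a weak form of Rouquier's theorem \cite{Rou}.

\begin{Lem}\label{grading}
There are $n\geq1$ and $\Z$-gradings of $B$ and $M$ such that $M$ is a graded bimodule when $A$ has degree $0$ and $x$ has degree $n$.
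\end{Lem}

\begin{proof}
Grade the projective $A\otimes R$-module $M$ with $\deg x=1$. The connected group $E^\times\rtimes\mathbb G_m$ acts on $M$, and hence on the scheme of subalgebras of $E$ of dimension $\dim B$. The tangent space at $B$ consists of the derivations $B\to E/B$. They are inner because $Q$ is injective. So the $E^\times$-orbit of $B$ is open.

The orbit of the whole group is irreducible and is a union of translates of this open orbit, so the two orbits coincide. The stabiliser of $B$ therefore maps onto $\mathbb G_m$. It contains a one-parameter subgroup lying over $z\mapsto z^n$ for some $n\geq1$, and this subgroup defines the gradings.
\end{proof}

Choose a complete set of primitive orthogonal idempotents $e_i$ of $B$ in degree $0$. For $q\in K^\times$ let $\sigma_q$ be the automorphism of $E$, and of $B$, which multiplies elements of degree $d$ by $q^d$. We write $X(j)_d=X_{d+j}$.

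\begin{Lem}\label{higman}
Let $\sigma=\sigma_q$ and let $y\in B$ be homogeneous and non-zero. Suppose that $1\mapsto y$ defines a bimodule map $B\to B_\sigma$ which factors through a projective bimodule. Then $y\rad B=0$ and $\deg y=(m-1)n$.
\end{Lem}

\begin{proof}
Let $\lambda$ be a Frobenius form of $B$, with $\lambda(ab)=\lambda(b\nu(a))$ and dual bases $\lambda(v_iu_j)=\delta_{ij}$. The bimodule maps $B\to B\otimes B$ are given by $1\mapsto\sum u_ic\otimes v_i$ with $c\in B$. So $y=\sum u_ic\,\sigma(v_i)$ for some $c$.

For $r\in\rad B$, the scalar $\lambda(\sigma^{-1}(yr))$ is the trace of the nilpotent map $w\mapsto\sigma^{-1}(r)\,\nu\sigma^{-1}(wc)$. Hence $y\rad B=0$.

As $y$ commutes with the $e_i$, some $e_iye_i$ spans the socle of $Be_i$. The graded Nakayama functor thus sends the top $S$ of $Be_i$ to $S(d)$, where $d=\deg y$. The equivalence of graded stable categories commutes with $\Omega$ and with the Serre functors, hence with the Nakayama functors. So the Nakayama functor of $A\otimes R$ sends the non-projective part $T$ of $M\otimes_BS$ to $T(d)$. But this functor shifts the support of a graded module by $(m-1)n$.
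\end{proof}

\subsection{The second algebra is a tensor product}

\begin{Prop}\label{product}
After shifting the gradings of the summands $Me_i$, we have $B=B_0\otimes K[x']/(x'^m)$, where $B_0$ is the part of degree $0$ and $x'$ is central of degree $n$. The endomorphism $x-x'$ of $M$ factors through a projective bimodule.
\end{Prop}

\begin{proof}
\emph{The central element.} Apply the graded form of Proposition~\ref{lift} to $\Lambda=A[x]$ and $t=x^m$. Let $\pi:\wt E\to\Gamma$ be the projection along $\wt Q$, and put $x'=\pi(x)$. This is a central element of $\Gamma$ of degree $n$. We use the same letters for the reductions modulo $t$. Since $x-x'\in Q$, its action on $M$ factors through the projective bimodule $M\otimes_BQ$.

Let $I\subseteq Z(\Gamma)$ be the ideal of bimodule endomorphisms of $\Gamma$ which factor through a projective bimodule. For central $z,w\in\wt E$ we have
$$\pi(zw)-\pi(z)\pi(w)=\pi\bigl((z-\pi z)w\bigr)\in I.$$
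Hence $x'^m-t\in I$. This element has degree $mn$, so it vanishes modulo $t$ by Lemma~\ref{higman}. Write $x'^m-t=tz$ with $z\in Z(\Gamma)_0$.

The finite dimensional algebra $Z(\Gamma)_0$ is local. If $z$ were a unit, then $t\in I$, and $\Gamma\otimes_{K[t]}K(t)$ would be separable. Then $\Lambda\otimes_{K[t]}K(t)=A\otimes K(x)$ would be semisimple, which it is not. So $1+z$ is a unit and $x'^m=t(1+z)$. It follows that $\Gamma$ is free over $K[x']$, and that $B=\Gamma/x'^m\Gamma$ is free over $K[x']/(x'^m)$. The algebra $\bar B=B/x'B$ is indecomposable, since its central idempotents lift to $B$.

\emph{The grading of $\bar B$.} Multiplication by $q^d$ in degree $d$ is an $A$-linear automorphism of $M/xM$. Thus $\sigma_q$ is inner on $E/xE$. More precisely, there is $D_q\in E$ of degree $0$, a Laurent polynomial in $q$, with $D_1=1$ and
$$eD_q\equiv D_q\,\sigma_q(e)\pmod{xE}\qquad\text{for all }e\in E.$$
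Put $y_q=\pi(x^{m-1}D_q)\in B$. Then $by_q=y_q\sigma_q(b)$ for all $b\in B$. Since $x^m=0$ in $E$, we have
$$x'y_q=-\pi\bigl((x-x')x^{m-1}D_q\bigr).$$
The bimodule map defined by this element factors through $Q$, and its degree is $mn$. So $x'y_q=0$ by Lemma~\ref{higman}. By freeness $y_q=x'^{m-1}b_q$ for a unique $b_q\in\bar B$. The element $b_q$ is a Laurent polynomial in $q$, and
\begin{equation}\label{inner}
a\,b_q=b_q\,\sigma_q(a)\qquad\text{for all }a\in\bar B.
\end{equation}

If $\rad\bar B=0$, then $\bar B=K$ lies in degree $0$. Suppose that $\rad\bar B\neq0$. The element $y_1-x'^{m-1}$ lies in the image of $I$, so $(b_1-1)\rad\bar B=0$ by Lemma~\ref{higman}. Thus $b_1-1$ is a central non-unit of $\bar B$, and it is nilpotent. Consequently $b_q\equiv\sum\beta_i(q)e_i$ modulo the radical, with Laurent polynomials $\beta_i$ satisfying $\beta_i(1)=1$.

If $e_i(\rad\bar B/\rad^2\bar B)e_j$ is non-zero in degree $d$, then \eqref{inner} gives $\beta_j=q^d\beta_i$. So $d=n_j-n_i$, where $n_i$ is the lowest exponent in $\beta_i$. After shifting the $Me_i$ accordingly, all arrows of $\bar B$ have degree $0$.

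Hence $\bar B$ is concentrated in degree $0$, and $B$ has a basis of degree $0$ over $K[x']/(x'^m)$. This is the assertion.
\end{proof}

Now both algebras live in degrees divisible by $n$. The indecomposable bimodule $M$ therefore lives in a single class modulo $n$, and we may assume that $n=1$. The algebra $B_0$ is indecomposable and self-injective.

\subsection{The derived equivalence}

Let $D$ be self-injective and let $\mathcal S(D)$ be the stable category of graded $D\otimes R$-modules. A bounded complex of projective $D$-modules, placed in internal degree $0$, defines an object of $\mathcal S(D)$. This gives a triangle functor $\iota:K^b(\operatorname{proj}D)\to\mathcal S(D)$. By the K\"unneth formula,
\begin{equation}\label{kunneth}
\sHom(\iota Y,\iota Y'(j)[i])=\bigoplus_e\Hom(Y,Y'[i-e])\otimes\sHom_R(K,K(j)[e]).
\end{equation}
The last factor is one-dimensional if $(e,j)$ is $(2r,-rm)$ or $(2r+1,-rm-1)$ with $r\in\Z$. It is zero otherwise.

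So $\iota$ is fully faithful, and its essential image $\cK$ is a thick subcategory. Its shifts $\cK(j)$ depend only on $j$ modulo $m$. For $m=2$ they all coincide. Moreover $\sHom(\cK(i),\cK(j))=0$ unless $j-i\equiv0$ or $-1$ modulo $m$.

\begin{Lem}\label{factorisation}
Let $U\in\mathcal S(D)$ be indecomposable. Suppose that $\Omega^2U\simeq U(-m)$ and that $x:U\to U(1)$ is zero in $\mathcal S(D)$. Then $U$ lies in some $\cK(j)$.
\end{Lem}

\begin{proof}
The finite set of degrees in which $U$ is not projective over $D$ is unchanged by $\Omega$. So it is invariant under translation by $m$, and hence empty.

We use Eisenbud's theorem \cite{Eis}, whose proof applies to the central regular element $x^m$ of $D[x]$. It identifies the objects of $\mathcal S(D)$ that are projective over $D$ with the homotopy category of graded matrix factorisations of $x^m$ in projective $D[x]$-modules.

Let $(V\otimes K[x],d)$ with $d^2=x^m$ correspond to $U$. Write $d=d_0+xd'$ with $d_0$ defined over $D$. Then $d_0^2=0$, and
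$$\begin{pmatrix}1&0\\ d'&1\end{pmatrix}
\begin{pmatrix}d&x\\0&-d\end{pmatrix}
\begin{pmatrix}1&0\\ -d'&1\end{pmatrix}
=\begin{pmatrix}d_0&x\\ x^{m-1}&-d_0\end{pmatrix}.$$
The middle matrix on the left is the cone of $x:U\to U(1)$. The right hand side is the tensor product of the periodic complex $(V,d_0)$ with the factorisation $(x,x^{m-1})$ of the $R$-module $K$.

According to the internal degree modulo $m$, the complex $(V,d_0)$ splits into $m$ bounded complexes of projective $D$-modules. So the cone is a direct sum of objects of the categories $\cK(j)$. By hypothesis $U(1)$ is a direct summand of the cone.
\end{proof}

\begin{Prop}\label{derived}
The algebras $A$ and $B_0$ are derived equivalent.
\end{Prop}

\begin{proof}
The bimodule $N$ gives a triangle equivalence $\Psi:\mathcal S(A)\to\mathcal S(B_0)$ commuting with the shift of grading. By Proposition~\ref{product} it carries the natural transformation $x$ to $x'$. For an indecomposable projective $A$-module $X$, Lemma~\ref{factorisation} then gives $\Psi\iota X\in\cK_{B_0}(j_X)$ for some $j_X$.

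Suppose that $m\geq3$ and $\Hom_A(X,Y)\neq0$ for indecomposable projectives $X$ and $Y$. By \eqref{kunneth}, both $\sHom(\iota X,\iota Y)$ and $\sHom(\iota X,\iota Y(-1)[1])$ are non-zero. Hence $j_Y-j_X$ lies in $\{0,-1\}\cap\{1,0\}=\{0\}$ modulo $m$. Since $A$ is indecomposable, $\Psi\cK_A\subseteq\cK_{B_0}(j)$ for a single $j$. For $m=2$ this inclusion is automatic.

In the same way $\Psi^{-1}\cK_{B_0}(j)\subseteq\cK_A(i)$ for some $i$. Distinct shifts of $\cK_A$ have no non-zero object in common, so $\cK_A(i)=\cK_A$. Thus $\Psi$ restricts to a triangle equivalence $K^b(\operatorname{proj}A)\simeq K^b(\operatorname{proj}B_0)$, and Rickard's theorem \cite{Rick89} applies.
\end{proof}

\subsection{Cancellation}

\begin{Lem}\label{cancel}
If $A_1$ and $A_2$ are indecomposable and $A_1\otimes R\simeq A_2\otimes R$, then $A_1\simeq A_2$.
\end{Lem}

\begin{proof}
The algebra $C=A_1\otimes R$ carries two non-negative gradings. Maximal tori of $\operatorname{Aut}(C)$ are conjugate, so we may assume that they form a bigrading.

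For the $i$-th grading, the part of degree one of $Z(C)$ is free of rank one over the local ring $Z(A_i)$. Choose bihomogeneous generators $x_1$ of degree $(1,a)$ and $x_2$ of degree $(b,1)$. Then $C=A_i\otimes K[x_i]/(x_i^m)$ for $i=1,2$.

If $a,b>0$, then $x_1C=x_2C$, and so $A_1\simeq C/x_1C\simeq A_2$. If $a=b=0$, then both $A_i$ are isomorphic to $C_{0,0}\otimes R$. If $a>0=b$, then $x_1=cx_2$ with $c$ of first degree one. Thus $x_1\in x_1x_2C$, which is impossible since $x_2$ is nilpotent. The case $b>0=a$ is symmetric.
\end{proof}

\section{Symmetric orders with a thin lattice}\label{thin}

In this section $\cO=K[[t]]$, and $\Gamma$ is a symmetric deformation of an indecomposable non-simple algebra $B$. Lattices are $\cO$-free $\Gamma$-modules, and $X^*=\Hom_\cO(X,\cO)$. Projective lattices are relatively injective, so $\Omega$ is a self-equivalence of the stable category of lattices.

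We call a lattice $L$ without projective summand \emph{thin} if $\sEnd_\Gamma(L)=K$. The first lemma is a special case of Auslander's duality for orders \cite{Aus}. The count that follows is in the spirit of Green's walk around a Brauer tree \cite{Green}.

\begin{Lem}\label{split}
A stably non-zero map from a thin lattice to a lattice is split injective. A stably non-zero map from a lattice to a thin lattice is split surjective.
\end{Lem}

\begin{proof}
Let $L$ be thin. Then $t\cdot\mathrm{id}_L$ factors through a projective, so $L_F$ is projective over $\Gamma_F$. We have $L^*\simeq\Hom_\Gamma(L,\Gamma)$. For a lattice $Y$, the natural map
$$\theta:L^*\otimes_\Gamma Y\longrightarrow\Hom_\Gamma(L,Y)$$
is therefore bijective over $F$. Its image consists of the stably zero maps. For $Y=L$, evaluation $L^*\otimes_\Gamma L\to\cO$ defines a linear form $\tau:\End(L_F)\to F$.

The $\cO$-dual of $L^*\otimes_\Gamma Y$ is $\Hom_\Gamma(Y,L)$. Hence $f:L\to Y$ is stably zero if and only if $\tau(gf)\in\cO$ for all $g:Y\to L$. If $f$ is stably non-zero, choose $g$ with $\tau(gf)\notin\cO$. Then $gf$ is stably non-zero, and so it is invertible. The second statement follows by duality.
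\end{proof}

\begin{Prop}\label{count}
If $\Gamma$ has a thin lattice, then it has exactly $2\ell(B)$ indecomposable non-projective lattices up to isomorphism.
\end{Prop}

\begin{proof}
Let $P_S$ be the projective cover of a simple $\Gamma$-module $S$. Dualising $\rad(P_S^*)\subset P_S^*$ gives a lattice $P_S^+\supset P_S$ with $P_S^+/P_S\simeq S$. The top of $P_S^+$ is $S$ or $S^2$.

If the top is $S$, or if $P_S^+$ has a projective summand, then $P_S^+\simeq P_S$ by comparing ranks. In that case $\rad P_S\simeq P_S$. Then $S$ is the only simple module and all lattices are projective, contrary to the hypothesis. So $P_S^+$ has top $S^2$ and no projective summand. Dually, $\rad P_S$ has no projective summand.

Let $X$ be a lattice without projective summand. Since $\Ext^1_\Gamma(X,P_S)=0$, and since no non-zero map $X\to S$ factors through a projective, we have
\begin{equation}\label{top}
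\sHom_\Gamma(X,P_S^+)\simeq\Hom_\Gamma(X,S).
\end{equation}
In particular $\dim\sHom_\Gamma(P_S^+,P_{S'}^+)=2\delta_{S,S'}$. If a thin lattice maps onto $S$, then it is a summand of $P_S^+$ by Lemma~\ref{split}. In that case $P_S^+$ is the sum of two non-isomorphic thin lattices.

Let $\mathcal T$ be the set of those $S$ for which this happens. It is not empty. Let $S\in\mathcal T$ and suppose that $\Ext^1_B(S,S')\neq0$. The lattice $\rad P_S$ is stably isomorphic to $\Omega P_S^+$, so it is a sum of two thin lattices. It maps onto $S'$, and hence $S'\in\mathcal T$. As $B$ is symmetric and indecomposable, $\mathcal T$ contains all simple modules.

The summands of the $P_S^+$ are thus $2\ell(B)$ pairwise non-isomorphic thin lattices. By \eqref{top}, every indecomposable non-projective lattice has a stably non-zero map to one of them. By Lemma~\ref{split} it is isomorphic to that one.
\end{proof}

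\section{Embedded deformations}\label{embedded}

Let $\Lambda$ be a symmetric deformation of $A$ over $K[[t]]$. We call it \emph{embedded} if $t\in(\rad Z(\Lambda))^2$. This property passes to the blocks. It excludes simple blocks of $A$, since these lift to matrix algebras over $K[[t]]$.

In this section $A$ is indecomposable and has an embedded deformation $\Lambda$, and $M$ is an equivalence $A$-$B$-bimodule. Let $\Gamma$ be as in Proposition~\ref{lift}.

\begin{Lem}\label{section}
If $\Gamma_F$ has a direct factor which is central simple over $F=K((t))$, then $\ell(A)=\ell(B)$.
\end{Lem}

\begin{proof}
The Brauer group of $F$ is trivial. So a lattice $L$ in the simple module of this factor has $\End_\Gamma(L)=\cO$. It is not projective. Otherwise $L/tL$ would be a projective module with endomorphism ring $K$ over a symmetric algebra without simple blocks. Thus $\sEnd_\Gamma(L)=\cO/t^j$ with $j\geq1$.

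The functor $\wt M\otimes_\Gamma-$ is an $\cO$-linear equivalence between the stable categories of lattices. The action of the centre of $\Lambda$ on $\wt M\otimes_\Gamma L$ therefore gives a homomorphism of $\cO$-algebras $Z(\Lambda)\to\cO/t^j$. It sends the radical into $(t)$. Since $t\in(\rad Z(\Lambda))^2$, we get $j=1$.

So both $\Gamma$ and $\Lambda$ have a thin lattice. They have the same number of indecomposable non-projective lattices, and Proposition~\ref{count} applies to both.
\end{proof}

We shall use the following observation over any base $\cO$. The non-simple blocks of $\Lambda_{\bar F}$ and $\Gamma_{\bar F}$ correspond to each other $\mathcal G$-equivariantly. Suppose that $\mathcal G$ fixes no block of $\Lambda_{\bar F}$ but fixes a point of $\Sigma'$. Then the block of this point is fixed, so it is a simple algebra. Its idempotent is defined over the separable closure of $F$, and hence over $F$. Therefore $\Gamma_F$ has a central simple direct factor.

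\subsection{Characteristic zero or large characteristic}

\begin{Prop}\label{tame}
If the characteristic of $K$ is zero or larger than $\dim_KA$, then $\ell(A)=\ell(B)$.
\end{Prop}

\begin{proof}
A $\mathcal G$-fixed block of $\Lambda_{\bar F}$ gives a residue field of $Z(\Lambda_F)$ which is purely inseparable over $F$ and of degree at most $\dim_KA$. This field is then $F$. By integrality we obtain a homomorphism of $\cO$-algebras $Z(\Lambda)\to\cO$, which contradicts $t\in(\rad Z(\Lambda))^2$. So no block is fixed.

Since $|\Sigma|\leq\dim_KA$, wild inertia acts trivially on $\Sigma$. Thus $\mathcal G$ acts on $\Sigma$ through a cyclic group. Let $\sigma\in\mathcal G$ map to a generator. By Proposition~\ref{trace}, an element acting trivially on $\Sigma$ acts trivially on $\Sigma'$. Hence the points of $\Sigma$ and $\Sigma'$ fixed by $\sigma$ are fixed by $\mathcal G$.

We get $\Sigma^\sigma=\emptyset$ and $\ell(B)-\ell(A)=|\Sigma'^{\,\mathcal G}|$. If this number were not zero, then $\Gamma_F$ would have a central simple factor, and Lemma~\ref{section} would give a contradiction.
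\end{proof}

\subsection{Arbitrary characteristic}

With wild monodromy a permutation character need not detect fixed points. We therefore enlarge the base until the monodromy group is a wreath product.

\begin{Prop}\label{wild}
If $t=x^m$ with $x\in Z(\Lambda)$ and $m\geq2$, then $\ell(A)=\ell(B)$.
\end{Prop}

\begin{proof}
The algebra $\Lambda$ is free and symmetric over $K[[x]]$. For this proof put
$$\cO=K[[s_1,\dots,s_m]],\qquad f=X^m+s_1X^{m-1}+\dots+s_m,\qquad \Lambda'=\Lambda\otimes_{K[[x]]}\cO[X]/(f),$$
where $x$ maps to $X$. Then $\Lambda'$ is a symmetric deformation of $A$ over $\cO$. Let $\Gamma'$ be the corresponding deformation of $B$, and let $F$, $\mathcal G$, $\Sigma$ and $\Sigma'$ refer to $\Lambda'$ and $\Gamma'$. Suppose that $c=\ell(B)-\ell(A)$ is not zero.

\emph{The monodromy.} Let $x_1,\dots,x_m$ be the roots of $f$. They generate $K[[x_1,\dots,x_m]]$ over $\cO$, and $\mathcal G$ permutes them as the full symmetric group $\mathfrak S_m$. Let $\mathcal N$ be the kernel of this action. The algebra $\Lambda'_{\bar F}$ is the product of the $m$ base changes of $\Lambda$ along $x\mapsto x_i$. So $\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_m$, and no block of $\Lambda'_{\bar F}$ is fixed by $\mathcal G$.

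Each $\Sigma_i$ is a copy of the set of simple modules of $\Lambda$ over an algebraic closure of $K((x))$. The Galois action on this set factors through the group $J$ of a finite Galois extension $K((y))/K((x))$. The ring $K[[y_1,\dots,y_m]]$ is a domain of rank $|J|^m$ over $K[[x_1,\dots,x_m]]$. Hence $\mathcal N$ maps onto a product $J_1\times\dots\times J_m$ of copies of $J$, and acts on $\Sigma_i$ through $J_i$.

\emph{A fixed point.} An element of $\mathcal G$ inducing an $m$-cycle has no fixed point on $\Sigma$. So Proposition~\ref{trace} gives $c>0$ and an isomorphism of $\mathcal G$-modules
$$\C[\Sigma']\simeq\C[\Sigma]\oplus\C^c.$$
Let $r$ be the number of $J_1$-orbits on $\Sigma_1$. As an $\mathfrak S_m$-module, $\C[\Sigma']^{\mathcal N}$ is the sum of $r+c$ trivial modules and $r$ copies of the irreducible standard module of dimension $m-1$. Thus $\Sigma'$ has $r+c$ orbits under $\mathcal G$, and at least one orbit $\Theta$ contributes no standard module. This means that $\mathcal N$ is transitive on $\Theta$.

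On every non-trivial irreducible $\mathcal N$-constituent of $\C[\Theta]$, exactly one of the factors $J_i$ acts non-trivially. Let $V_i$ be the sum of the constituents belonging to $J_i$. The group $\mathcal G$ permutes the $V_i$ transitively, so they have a common dimension $d$, and $|\Theta|=1+md$.

The normal subgroup $J_1$ has $1+(m-1)d$ orbits on $\Theta$, all of the same size. So $1+(m-1)d$ divides $1+md$, and hence divides $d$. As $m\geq2$, this forces $d=0$. Thus $\Theta$ is a fixed point, and $\Gamma'_F$ has a central simple direct factor.

\emph{Specialisation.} Choose $0\neq h\in\cO$ such that this factor comes from an Azumaya direct factor of $\Gamma'[1/h]$. Choose $a_1,\dots,a_m\in K$ with $a_m\neq0$ such that $h$ has non-zero image under $\cO\to K[[u]]$, $s_i\mapsto a_iu$.

After this base change, $X^m$ is $u$ times a central unit. So $\Lambda'$ becomes an embedded deformation of $A$ over $K[[u]]$, while the generic fibre of $\Gamma'$ keeps a central simple factor. Lemma~\ref{section} gives $c=0$, a contradiction.
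\end{proof}

\section{The main theorem and concluding remarks}\label{statement}

\begin{Thm}\label{main}
Let $K$ be an algebraically closed field and let $R=K[x]/(x^m)$ with $m\geq2$.
\begin{enumerate}
\item For every finite dimensional $K$-algebra $A$, the algebra $A\otimes R$ satisfies the Auslander-Reiten conjecture.

\item Let $A$ and $B$ be self-injective without simple direct factors. The following are equivalent.
\begin{itemize}
\item $B$ is stably equivalent of Morita type to $A\otimes R$.
\item $B$ is derived equivalent to $A\otimes R$.
\item $B$ is Morita equivalent to $B_0\otimes R$ for an algebra $B_0$ derived equivalent to $A$.
\end{itemize}
Moreover, $A\otimes R$ and $B\otimes R$ are stably equivalent of Morita type if and only if $A$ and $B$ are derived equivalent.

\item Let $\Lambda$ be a symmetric $K[[t]]$-algebra, free of finite rank. Then $\Lambda/t\Lambda$ satisfies the Auslander-Reiten conjecture in each of the following cases.
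\begin{itemize}
\item $t=z^m$ for some $z\in Z(\Lambda)$ and some $m\geq2$.
\item $t\in(\rad Z(\Lambda))^2$, and the characteristic of $K$ is zero or larger than the rank of $\Lambda$.
\end{itemize}
\end{enumerate}
\end{Thm}

\begin{proof}
Part (3) follows from Proposition~\ref{realise} and Propositions~\ref{tame} and~\ref{wild}, applied block by block.

In (2), the first condition implies the third by Propositions~\ref{product} and~\ref{derived}. The third implies the second, and the second implies the first, by \cite{Rick91}. The last assertion follows from this and from Lemma~\ref{cancel}, applied to the blocks of the basic algebras.

For (1), suppose first that $A$ is self-injective. By Proposition~\ref{realise} it is enough to consider stable equivalences of Morita type, one block at a time. A non-simple block of $A$ is covered by (2), since derived equivalences preserve the number of simple modules. A simple block is covered by (3), with $\Lambda$ a matrix algebra over $K[[x]]$.

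For general $A$ we use Mart\'inez-Villa's reduction \cite{MV80,MV90}. Removing nodes and semisimple factors changes neither the stable category nor the number of non-projective simple modules. The Frobenius part of an algebra is the self-injective endomorphism algebra of the sum of those indecomposable projective modules which stay projective under all powers of the Nakayama functor. Stably equivalent algebras without nodes and semisimple factors have stably equivalent Frobenius parts. The conjecture holds for such a pair if it holds for the Frobenius parts.

The only nodes of $A\otimes R$ lie in blocks Morita equivalent to $K[x]/(x^2)$, and removing them leaves a block with zero Frobenius part. If $\Delta$ is the Frobenius part of $A$, then that of $A\otimes R$ is $\Delta\otimes R$. So the reduction leads to a direct factor of $\Delta\otimes R$, and this case has been treated.
\end{proof}

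\begin{Cor}
Let $K$ have characteristic $p>0$ and let $G$ be a finite group.
\begin{enumerate}
\item If $G$ has a central element of order $p$ outside $[G,G]$, then $KG$ and all its blocks satisfy the Auslander-Reiten conjecture.
\item Two blocks of positive defect are derived equivalent if and only if their tensor products with $KC_p$ are stably equivalent of Morita type. In particular, Brou\'e's abelian defect group conjecture over $K$ for a block of $G$ is equivalent to the existence of a stable equivalence of Morita type between the corresponding block of $G\times C_p$ and its Brauer correspondent.
\end{enumerate}
\end{Cor}

\begin{proof}
For (1), let $z$ be such an element. Choose a homomorphism $\varphi:G\to\mathbb Q/\Z$ with $\varphi(z)=1/p$, and put
$$\wt G=\{(g,r)\in G\times\mathbb Q\mid\varphi(g)=r+\Z\}.$$
The elements $w=(1,1)$ and $\wt z=(z,1/p)$ are central, and $\wt z^{\,p}=w$. The algebra $K\wt G$ is free and symmetric over $K[w^{\pm1}]$. Complete it at $t=w-1=(\wt z-1)^p$ and apply Theorem~\ref{main}(3).

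Part (2) is Theorem~\ref{main}(2) for $KC_p\simeq K[x]/(x^p)$.
\end{proof}

\begin{Cor}
Let $(S,\mathfrak n)$ be a complete commutative Gorenstein local $K$-algebra with residue field $K$, and let $t_1,\dots,t_d$ be a system of parameters, $d\geq1$. Suppose that $t_d$ is a proper power, or that $t_d\in\mathfrak n^2$ and $K$ has characteristic zero. Then every $K$-algebra stably equivalent to $S/(t_1,\dots,t_d)$ has exactly one non-projective simple module.
\end{Cor}

\begin{proof}
Apply Theorem~\ref{main}(3) to $\Lambda=S/(t_1,\dots,t_{d-1})$ and $t=t_d$.
\end{proof}

\begin{Rem}\rm
Theorem~\ref{main}(1) does not give the conjecture for $A$ itself. By part (2), a stable equivalence between two self-injective algebras can extend to their tensor products with $R$ only if the algebras are derived equivalent. This accounts for the examples of \cite{BZ}.

Part (2) produces a derived equivalence, but does not assert that it induces the given stable equivalence. In part (3) we do not know whether symmetry can be dropped, or whether the second case holds in every characteristic.
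\end{Rem}

\end{document}
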